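\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Pr}{\mathop{\mathbf{Pr}}\nolimits}
\newcommand{\E}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\thr}{\operatorname{thr}}
\newcounter{alg}
\newenvironment{algo}[1]{\par\medskip\noindent\begin{minipage}{\linewidth}\refstepcounter{alg}\hrule\smallskip\textbf{Algorithm \thealg.} #1\smallskip\hrule\smallskip\small\begin{enumerate}\itemsep 0pt}{\end{enumerate}\hrule\end{minipage}\par\medskip}

\title{A Short Proof that Incoherent and Overcomplete\\ Dictionaries Can Be Learned}
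\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em dictionary learning} we observe random vectors $Y=AX$ with $X$ sparse, and want to find the matrix $A\in\R^{n\times m}$. Arora, Ge and Moitra proved that a $\mu$-incoherent dictionary can be learned in polynomial time when $X$ has $k\le c\min(m^{1/2-\delta},\sqrt n/(\mu\log n))$ nonzero entries. We give a short proof of their theorem, with a different algorithm. Their overlapping clustering is replaced by one semidefinite inequality, which follows from a union bound.

The proof also gives more. It needs only pairwise bounds on the support of $X$, allows $\sqrt{m/\log m}$ in place of $m^{1/2-\delta}$, and reaches accuracy $\epsilon$ from $O(m\log m\,(k+\log 1/\epsilon))$ samples. No assumption is made on the spectral norm of $A$. We tolerate Gaussian noise of norm up to $c(n/\log n)^{1/4}$, which is the range where the inner product test of Arora, Ge and Moitra is valid. Their statement allows noise $o(\sqrt n)$, and we show that this clause is false as printed.
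\end{abstract}

\section{Introduction}

Many kinds of data are well described by combining a few vectors from a large fixed collection, called a {\em dictionary}. We write the collection as the columns of a matrix $A\in\R^{n\times m}$. Usually $m>n$, and the dictionary is then called {\em overcomplete}. The problem of fitting a dictionary to data goes back to Olshausen and Field~\cite{OF}. Even when $A$ is known, some condition is needed to recover a sparse $X$ from $AX$, and the classical one is incoherence.

\begin{definition}[$\mu$-incoherent]
A matrix $A\in\R^{n\times m}$ with unit columns $A_1,\dots,A_m$ is {\em $\mu$-incoherent} if $|\ip{A_i}{A_j}|\le\mu/\sqrt n$ whenever $i\neq j$.
\end{definition}

For a known incoherent dictionary, recovery works up to sparsity about $\sqrt n/(2\mu)$~\cite{DH}. Arora, Ge and Moitra~\cite[Theorem 1.4]{AGM} showed that nearly the same sparsity can be handled when $A$ is unknown. They join two samples whose inner product is large, and search the resulting graph for $m$ overlapping clusters, one for each column. This requires tests on $\ell$-tuples of samples, with $\ell$ growing as the sparsity approaches $\sqrt m$, and a count of the ways to pierce a family of sets. They then propagate signs within each cluster, average, and refine.

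Here we show that the clusters are not needed. Take the second moment matrix of the common neighbors of two samples, and subtract a small multiple of the second moment matrix of all samples. If the two samples share only the column $A_i$, the result is bounded above by a multiple of $A_iA_i^T$, and the bound is nearly attained in the direction $A_i$. So its top eigenvector is close to $\pm A_i$.

\subsection{Related Works}

\paragraph{Finding a first estimate}
The connection graph is due to~\cite{AGM} and, independently, Agarwal, Anandkumar and Netrapalli~\cite{AAN}. The latter paper already takes the top eigenvector of the second moment matrix of common neighbors. It assumes uniformly random supports, a bound on $\|A\|$, and sparsity $O(n^{1/4})$.

The closest simplification of~\cite{AGM} that we know is by Arora, Ge, Ma and Moitra~\cite{AGMM}. For two samples $u,v$ they expand $\E[\ip uY\ip vY YY^T]$ and bound the error terms. They recognize useful pairs from the top two singular values, and we borrow this test. They reach sparsity $\sqrt n/(\mu\log n)$ with $\widetilde O(mk)$ samples. However, they assume $\|A\|=O(\sqrt{m/n})$ and $m=O(n)$, and their iterations converge up to a small bias, so their results do not contain the theorem of~\cite{AGM}.

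Subtracting a multiple of the covariance from a weighted covariance is an idea of Novikov and White~\cite{NW}, who handle much larger sparsity for uniform supports and dictionaries resembling random ones. Christie et al.~\cite{CMNPT} recently analyzed a very simple averaging iteration, for orthonormal dictionaries and binary coefficients. Our contribution to this stage is Lemma~\ref{lem:sandwich}. It measures the error against the covariance itself, which is why we need neither higher moments nor a bound on $\|A\|$.

\paragraph{Improving an estimate}
Signed averaging appears in~\cite{AGM,S,NW}. Our last stage moves each column along a signed least squares residual. This is the direction used by Schnass's ITKrM algorithm~\cite{S}, and it is close to the updates in~\cite{AGM,AGMM}. Projecting the iterates onto a convex set is also done in~\cite{AGMM}. We use one sample per step and follow the mean squared error, as in the analysis of the randomized Kaczmarz method~\cite{SV}. The success probability is then raised by the median trick of Nemirovski and Yudin~\cite{NY}.

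\subsection{Our Results}\label{sec:results}

We use the distribution class of~\cite{AGM}, keeping only the pairwise moment condition. Let $\Omega$ be the support of $X$, and put $q=k/m$ and $L=\log(mn)$, where $m,n\ge2$.

\begin{definition}[The model]\label{def:model}
Fix a constant $C\ge1$. The samples are independent copies of $Y=AX+\eta$, where:
\begin{enumerate}\itemsep 0pt
\item[(i)] $|\Omega|\le k$, and for all $i\ne j$ we have $q/C\le\Pr[i\in\Omega]\le Cq$ and $\Pr[i,j\in\Omega]\le Cq^2$.
\item[(ii)] Given $\Omega$, the entries $X_i$ with $i\in\Omega$ are independent, have mean zero, and satisfy $1\le|X_i|\le C$.
\item[(iii)] The noise $\eta\sim N(0,(\sigma^2/n)I)$ is independent of $X$. Thus $\E\|\eta\|^2=\sigma^2$, and $\sigma=0$ is the noiseless case.
\end{enumerate}
\end{definition}

\begin{definition}
$\hat A$ is {\em column-wise $\epsilon$-close} to $A$ if its columns can be reordered and their signs changed so that $\|\hat A_i-A_i\|\le\epsilon$ for every $i$.
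\end{definition}

\begin{theorem}\label{thm:main}
For all $C,\Delta\ge1$ there is a constant $c>0$ for which the following holds. Suppose that $A$ is $\mu$-incoherent and
\[
k\le c\min\Big(\sqrt{\frac mL},\ \frac{\sqrt n}{\mu L}\Big),\qquad \sigma\le c\Big(\frac nL\Big)^{1/4}.
\]
Let $0<\epsilon\le1/2$, and if $\sigma>0$ assume also $\epsilon\ge e^{-\sqrt n}$. There is an algorithm that, given these parameters and
\[
p=O\Big(mL\,\big(k+\log\tfrac1\epsilon\big)\Big(1+\frac{\sigma^2}{k\epsilon^2}\Big)\Big)
\]
samples, returns a dictionary column-wise $\epsilon$-close to $A$ with probability at least $1-(mn)^{-\Delta}$. It runs in time $\widetilde O(pmkn)$, which is $\widetilde O(p^2n)$.
\end{theorem}

\paragraph{The noiseless case.}
To compare with~\cite{AGM}, take $m$ and $n$ polynomially related, so that $L$, $\log m$ and $\log n$ agree up to constants. This is implicit there, since failure probabilities $n^{-\Delta}$ are summed over all pairs of samples. Also, bounded $\ell$-wise moments are understood there to include bounded pairwise moments (see the proof of Claim~3.1 in~\cite{AGM}). Theorem~1.4 of~\cite{AGM} assumes $k\le c\sqrt n/(\mu\log n)$ and asserts running time $\widetilde O(p^2n)$ in two cases:
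\begin{itemize}\itemsep 0pt
\item For bounded $3$-wise moments and $k\le cm^{2/5}$, with $p$ of order
\[p_1=(m/k)^2\log m+mk^2\log m+m\log m\log(1/\epsilon).\]
\item For bounded $\ell$-wise moments and $k\le c_\ell\, m^{(\ell-1)/(2\ell-1)}$, with $p$ of order
\[p_2=(m/k)^{\ell-1}\log m+mk^2\log m\log(1/\epsilon).\]
\end{itemize}
Both follow in full from Theorem~\ref{thm:main}. The exponents of $m$ in the sparsity bounds are below $1/2$, and $mL(k+\log1/\epsilon)=O(\min(p_1,p_2))$.

\paragraph{The noisy case.}
The third clause of that theorem says that noise of ``standard deviation'' $\sigma=o(\sqrt n)$ costs a further factor $\sigma^2/\epsilon^2$ in samples. (The factor must be read as at least one.) We prove this bound for $\sigma\le c(n/L)^{1/4}$ and $\epsilon\ge e^{-\sqrt n}$, and not for the whole printed range. Some correction is unavoidable: Section~\ref{sec:noise} shows that the printed clause is false, whether $\sigma$ measures one coordinate of $\eta$ or its norm. It also shows that the argument of~\cite{AGM} stops at the same noise level as ours.

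\subsection{Proof Outline}

The algorithm has three stages, and each uses fresh samples.

\medskip\noindent{\bf Common Neighbors:} Inner products tell us when two supports are disjoint and when they meet exactly once (Section~\ref{sec:graph}). So the event of being a common neighbor of two samples lies between two events that depend only on the support. Since $YY^T\succeq0$, the corresponding second moment matrices are ordered in the same way. This yields a rough estimate of every column (Section~\ref{sec:pairs}).

\medskip\noindent{\bf Averaging:} The rough estimates reveal the signs of $X$ for almost every sample. One signed average then reduces the error to a small multiple of $1/\sqrt k$ (Section~\ref{sec:average}).

\medskip\noindent{\bf Refinement:} We run a stochastic iteration in which each column is confined to a small disc. The mean squared error obeys a linear recursion (Section~\ref{sec:refine}).

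\medskip\noindent{\bf NOTATION:} Put $\nu=\mu/\sqrt n$ and $\tau=\sigma/\sqrt n$. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\preceq$ for the semidefinite order, and $A_S$, $z_S$ for the restrictions to the columns or coordinates in $S$. ``With high probability'' means with probability at least $1-(mn)^{-\Delta'}$, where $\Delta'$ exceeds $\Delta$ by an absolute constant large enough for our union bounds. In error bounds, $O(\cdot)$ hides constants that depend on $C$ and $\Delta$ but {\em not on $c$}, which is chosen last and sufficiently small. In counts of samples and time, $c$ is a constant like any other. Note that $c^{-2}\le m$.

\section{The Connection Graph}\label{sec:graph}

We begin with a few standard estimates. The hypotheses of Theorem~\ref{thm:main} give
\begin{equation}\label{eq:params}
kq\le c^2/L,\qquad k\nu\le c/L,\qquad \sigma\tau\le c^2/\sqrt L,\qquad k\tau^2\le c^2/L,\qquad L\le 2c^2n .
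\end{equation}
The first three are immediate. For the others, $A^TA$ has trace $m$ and rank at most $n$, so $m^2/n\le\|A^TA\|_F^2\le m+m^2\nu^2$. Hence $k^2/n\le2c^2/L$, and we use $\tau^2\le c^2/\sqrt{nL}$ and $k\ge1$. The matrix $G=A^TA-I$ has entries of magnitude at most $\nu$, so Gershgorin's theorem gives
\begin{equation}\label{eq:gersh}
\|A_S^TA_S-I\|\le c\quad\text{for }|S|\le k,\qquad\qquad q\|A\|^2\le q+k\nu\le 2c/L .
\end{equation}

Until the end of Section~\ref{sec:average}, the analysis replaces $\eta$ by zero whenever $\|\eta\|>2\sigma$. This event has probability at most $e^{-n/2}$, so with high probability no sample is changed. The noise still has mean zero, its covariance is at most $\tau^2I$, and now
\[\|Y\|^2\le R:=8(C^2k+\sigma^2).\]
For fixed vectors $z$ and $w$, Hoeffding's inequality (given $\Omega$) and the Gaussian tail bound show that with high probability
\begin{equation}\label{eq:tails}
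|\ip zX|=O(\sqrt L\,\|z_\Omega\|),\qquad |\ip w\eta|=O(\tau\sqrt L\,\|w\|).
\end{equation}

\begin{definition}[\cite{AGM,AAN}]
Two samples $Y,Y'$ are {\em adjacent} in the connection graph if $|\ip Y{Y'}|>1/2$.
\end{definition}

\begin{lemma}\label{lem:graph}
With high probability, two independent samples satisfy $|\ip Y{Y'}-\ip X{X'}|\le1/4$. In that case they are not adjacent if their supports are disjoint, and they are adjacent if their supports share exactly one index.
\end{lemma}

\begin{proof}
The difference is $\ip{GX'}{X}+\ip{Y'}{\eta}+\ip{AX}{\eta'}$. By~\eqref{eq:tails}, every coordinate of $GX'$ is $O(\nu\sqrt{kL})$. By~\eqref{eq:tails} again, the first term is $O(\nu kL)$ and the other two are $O(\tau\sqrt{LR})$. All three are $O(c)$ by~\eqref{eq:params}.
\end{proof}

\section{Common Neighbors}\label{sec:pairs}

In this section we find a rough estimate of every column. We will use the parameters
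\[
\theta=2C^4kq,\qquad \zeta=\frac{c}{\sqrt{\min(k,L)}},\qquad N=\big\lceil c^{-2}m(k+\sigma^2)L\big\rceil .
\]
Note that $\theta\le1$ and $RL/N=O(c^2q/k)$.

\subsection{A Semidefinite Inequality}

If $f$ is a function of the support alone, then the cross terms vanish given $\Omega$, and
\begin{equation}\label{eq:diag}
\E[fYY^T]=\sum_j\E[fX_j^2]\,A_jA_j^T+\E[f]\,\E[\eta\eta^T].
\end{equation}
In particular $\Sigma:=\E[YY^T]=\sum_jd_jA_jA_j^T+\E[\eta\eta^T]$, where $d_j=\E[X_j^2]\in[q/C,\,C^3q]$.

Fix two sets $U,V$ of at most $k$ indices, which will be the supports of two samples. Let
\[J=U\cap V,\qquad D=\sum_{j\in J}d_jA_jA_j^T.\]
Let $f^+$ be the indicator that $\Omega$ meets both $U$ and $V$. Let $f^-$ be the indicator that $\Omega\cap(U\cup V)=\{j\}$ for some $j\in J$. The next lemma is the main step of the paper.

\begin{lemma}\label{lem:sandwich}
Let $\chi$ be any random variable with $f^-\le\chi\le f^+$, and let $H=\E[(\chi-\theta)YY^T]$. Then
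\[D-2\theta\Sigma\ \preceq\ H\ \preceq\ D.\]
\end{lemma}

\begin{proof}
Let $g_j$ be the indicator that $\Omega$ meets $(U\cup V)\setminus\{j\}$. By a union bound,
\[\E[g_jX_j^2]\le C^2\cdot2k\cdot Cq^2\le\theta d_j .\]
If $j\notin J$, then one of $U,V$ omits $j$, so $f^+\le g_j$. Also $\E[f^+]\le Ckq\le\theta$. Hence~\eqref{eq:diag} gives $\E[f^+YY^T]\preceq D+\theta\Sigma$.

If $j\in J$, then $f^-X_j^2\ge(1-g_j)X_j^2$. Hence~\eqref{eq:diag} gives $\E[f^-YY^T]\succeq(1-\theta)D\succeq D-\theta\Sigma$.

The matrix $\E[\chi YY^T]=H+\theta\Sigma$ lies between these two expectations, because $YY^T\succeq0$.
\end{proof}

The gap $2\theta\Sigma$ can be much larger than $D$ in norm. But it lies on the negative side, and it is small in the directions of the columns.

\begin{claim}\label{claim:sigma}
We have $\|\Sigma\|=O(c/L)$. If $a$ is a unit vector in the span of at most two columns of $A$, then $\theta\,a^T\Sigma a=O(q\zeta^2)$.
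\end{claim}

\begin{proof}
We have $\Sigma\preceq C^3qAA^T+\tau^2I$, so the first bound follows from~\eqref{eq:params} and~\eqref{eq:gersh}. Moreover
\[A_i^T\Sigma A_i\le C^3(q+k\nu^2)+\tau^2=O\big(c^2/(kL)\big).\]
The same bound holds for $a$, since it combines two columns with coefficients $O(1)$. Now multiply by $\theta=O(kq)$ and use $c^2/L\le\zeta^2$.
\end{proof}

\subsection{Finding the Columns}

\begin{algo}{{\sc CommonNeighbors}}
\item Draw $\lceil L/(cq)\rceil$ samples, called {\em anchors}, and $N$ further samples $Y^{(1)},\dots,Y^{(N)}$.
\item For each pair of adjacent anchors:
\item \qquad Let $\chi_t=1$ if $Y^{(t)}$ is adjacent to both, and $\chi_t=0$ otherwise.
\item \qquad Let $\hat H=\frac1N\sum_t(\chi_t-\theta)Y^{(t)}(Y^{(t)})^T$.
\item \qquad Find a unit vector $b$ maximizing $b^T\hat Hb$, up to additive error $q\zeta^2$.
\item \qquad Find a unit vector $b'\perp b$ maximizing $b'^T\hat Hb'$, up to the same error.
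\item \qquad Keep $b$ if $b'^T\hat Hb'<q/(2C)$.
\item Output a maximal set of kept vectors whose pairwise inner products are at most $1/2$ in magnitude.
\end{algo}

\begin{theorem}\label{thm:pairs}
With high probability, {\sc CommonNeighbors} runs in time $\widetilde O(Nmkn)$ and outputs $m$ unit vectors that are column-wise $O(\zeta)$-close to $A$.
\end{theorem}

We use two standard tools. The first is the matrix Bernstein inequality~\cite[Corollary 6.2.1]{T}. Let $Z$ be a random symmetric $n\times n$ matrix, or a random vector in $\R^n$, with $\|Z\|\le M$ and $\|\E[Z^TZ]\|\le v$. The mean of $N$ independent copies is at distance at least $t$ from $\E Z$ with probability at most $2n\exp\big(-\frac{Nt^2/2}{v+2Mt/3}\big)$. So with high probability the distance is
\begin{equation}\label{eq:bernstein}
O\big(\sqrt{vL/N}+ML/N\big).
\end{equation}
The second is the power method~\cite{KW}. For an $n\times n$ matrix $F\succeq0$, starting from a random unit vector, $O(\alpha^{-1}\log(n/\beta))$ multiplications by $F$ give a unit vector $b$ with $b^TFb\ge(1-\alpha)\|F\|$, with probability at least $1-\beta$.

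\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
{\em Sampling error.} Condition on two anchors, with supports $U$ and $V$. For a fresh sample, let $\chi$ be the indicator of being adjacent to both, clipped to the interval $[f^-,f^+]$. By Lemma~\ref{lem:graph}, with high probability clipping changes no $\chi_t$ for any pair of anchors. So we may treat $\hat H$ as the mean of $N$ independent copies of $Z=(\chi-\theta)YY^T$. We have $\|Z\|\le R$ and $(\chi-\theta)^2\le\chi+\theta$. Thus Lemma~\ref{lem:sandwich}, Claim~\ref{claim:sigma} and~\eqref{eq:gersh} give
\[\|\E[Z^2]\|\le R\,\|D+2\theta\Sigma\|=O\big(Rq(1+k/L)\big).\]
Since $RL/N=O(c^2q/k)$, the bound~\eqref{eq:bernstein} becomes $\|\hat H-H\|=O(q\zeta)$. Assume this for all pairs. Adjacent anchors have $J\ne\emptyset$, which leaves two cases.

\smallskip
{\em If $J=\{i\}$, then $b$ is $O(\zeta)$-close to $\pm A_i$ and is kept.} Choose $a=\pm A_i$ with $\ip ab\ge0$, and let $t=\|a-b\|$. Then $t^2/2=1-\ip ab\le1-\ip ab^2$. By Lemma~\ref{lem:sandwich} and Claim~\ref{claim:sigma},
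\begin{align*}
d_it^2/2\le a^TDa-b^TDb&\le a^THa-b^THb+O(q\zeta^2)\\
&=(a^T\hat Ha-b^T\hat Hb)+(a-b)^T(H-\hat H)(a+b)+O(q\zeta^2)\\
&\le O(q\zeta t+q\zeta^2).
\end{align*}
Hence $t=O(\zeta)$. Since $|\ip{b'}a|=|\ip{b'}{a-b}|\le t$, we also get $b'^T\hat Hb'\le d_it^2+O(q\zeta)<q/(2C)$.

\smallskip
{\em If $J$ contains two indices $i,j$, then $b$ is not kept.} The span of $A_i$ and $A_j$ contains a unit vector $a\perp b$, and $a^TDa\ge(1-c)q/C$ by~\eqref{eq:gersh}. Lemma~\ref{lem:sandwich} and Claim~\ref{claim:sigma} now give
\[b'^T\hat Hb'\ge a^T\hat Ha-q\zeta^2\ge(1-c)q/C-O(q\zeta)>q/(2C).\]

{\em Every column is found once.} By the Chernoff bound, with high probability each index $i$ lies in the supports of $\Theta(L/c)$ anchors. Condition on which anchors these are, and split them into disjoint pairs. The pairs are independent, and each shares a second index with probability at most $k\cdot C^2q\le1/2$. So with high probability some pair has $J=\{i\}$. Two kept vectors have inner product of magnitude $1-O(c)$ if they approximate the same column, and $O(c)$ otherwise. Hence the last step outputs exactly one vector for each column.

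\smallskip
{\em Running time.} The same count shows that there are $O(mL^2)$ adjacent pairs of anchors. The bounds above give $0\preceq\hat H+\theta I\preceq3\theta I$. We run the power method on this matrix, and then on its compression to $b^\perp$, with $\alpha=q\zeta^2/(3\theta)$. This takes $\widetilde O(k)$ multiplications. Each costs $O(Nn)$, as we never need to form $\hat H$. The adjacencies and the last step cost $\widetilde O(Nmn)$.
\end{proof}

From now on we condition on this outcome. The model is preserved when we reorder the columns of $A$ or change their signs, so we may assume that the output satisfies $\|b_i-A_i\|=O(\zeta)$ for all $i$.

\section{Averaging with Signs}\label{sec:average}

Next we use the vectors $b_i$ to read off the signs of $X$. Let $\thr(x)=\sgn(x)$ if $|x|>1/2$, and $\thr(x)=0$ otherwise. Write $s_i=\sgn(X_i)\in\{-1,0,1\}$, and put $\rho=\sqrt{c/k}$.

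\begin{algo}{{\sc SignedAverage}, \textbf{Input:} $b_1,\dots,b_m$ and $N$ fresh samples}
\item For each $i$, output the unit vector $W_i$ in the direction of $\sum_t\thr(\ip{b_i}{Y^{(t)}})\,Y^{(t)}$.
\end{algo}

\begin{theorem}\label{thm:average}
With high probability, $\|W_i-A_i\|\le\rho$ for every $i$.
\end{theorem}

\begin{proof}
For any vector $b$,
\begin{equation}\label{eq:decode}
\ip bY-X_i=(GX)_i+\ip{A_\Omega^T(b-A_i)}{X_\Omega}+\ip b\eta .
\end{equation}
Take $b=b_i$. The first term has magnitude at most $Ck\nu=O(c)$. The second is $O(\zeta\sqrt k)$ by Cauchy--Schwarz and $O(\zeta\sqrt L)$ by~\eqref{eq:tails}, so it is $O(c)$. The third is $O(c)$ by~\eqref{eq:tails}. Thus, with high probability, $\thr(\ip{b_i}Y)=s_i$ for all $i$ and all $N$ samples.

The vector $Z=s_iY$ has mean $\E|X_i|\cdot A_i$, and $\E|X_i|\ge q/C$. Also $\|Z\|\le\sqrt R\le R$ and $\E\|Z\|^2\le CqR$. By~\eqref{eq:bernstein}, its empirical mean has error $O(cq/\sqrt k)$. After normalizing, the error is $O(c/\sqrt k)\le\rho$.
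\end{proof}

\section{Refining the Estimate}\label{sec:refine}

Fix unit vectors $W_i$ with $\|W_i-A_i\|\le\rho$. We will keep the $i$-th column of our estimate in the disc
\[K_i=\{W_i+z:\ z\perp W_i,\ \|z\|\le2\rho\}.\]
Since $\ip{A_i}{W_i}\ge1/2$, this disc contains the rescaled column $A_i^*=A_i/\ip{A_i}{W_i}$. Put $X_i^*=\ip{A_i}{W_i}X_i$. Then $Y=A^*X^*+\eta$, and $1/2\le|X_i^*|\le C$ for $i\in\Omega$. The step size and the number of steps are
\[\gamma=\frac{c}{k+\sigma^2/\epsilon^2},\qquad T=\Big\lceil\frac{8C\log(1/\epsilon)}{\gamma q}\Big\rceil .\]

\begin{algo}{{\sc Refine}, \textbf{Input:} $W_1,\dots,W_m$}
\item Set $B=W$. Repeat Steps 2--4 for $T$ fresh samples $Y$:
\item \qquad Let $\hat s_i=\thr(\ip{W_i}Y)$ for each $i$, and let $S=\{i:\hat s_i\ne0\}$.
\item \qquad Let $r$ be the component of $Y$ orthogonal to the columns of $B_S$.
\item \qquad For each $i\in S$, replace $B_i$ by the point of $K_i$ nearest to $B_i+\gamma\hat s_ir$.
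\item Record $B_i/\|B_i\|$ as an estimate of $A_i$.
\item Make $\lceil L/c\rceil$ independent runs of Steps 1--5. For each $i$, output an estimate of $A_i$ that is within $2\epsilon/3$ of more than half of the estimates of $A_i$.
\end{algo}

\begin{theorem}\label{thm:refine}
With high probability, the output of {\sc Refine} is column-wise $\epsilon$-close to $A$.
\end{theorem}

First we check the signs. With $b=W_i$, the first two terms of~\eqref{eq:decode} are always $O(\sqrt c)$. So $\hat s_i=s_i$ unless $|\ip{W_i}\eta|\ge1/4$. Without noise this never happens. With noise it has probability at most $2e^{-1/(32\tau^2)}\le2e^{-\sqrt{nL}/(32c^2)}$. As $\epsilon\ge e^{-\sqrt n}$ and $1\le L\le n$, only $e^{O(\sqrt{nL})}$ signs are computed, and with high probability all are correct. It therefore suffices to analyze the process that uses the true signs $s_i$ and the true support $\Omega$.

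Let $P$ be the orthogonal projection onto the span of the columns of $B_\Omega$, and let $Q=I-P$. The errors $e_j=A_j^*-B_j$ satisfy $e_j\perp W_j$. Since $QB_j=0$ for $j\in\Omega$, the residual is
\begin{equation}\label{eq:residual}
r=QY=\sum_{j\in\Omega}X_j^*\,Qe_j+Q\eta .
\end{equation}
The next claim says that, on average, $Q$ preserves a good part of each error.

\begin{claim}\label{claim:proj}
Fix $B$ with $B_j\in K_j$ for all $j$, and a unit vector $e\perp W_i$. Then $\E\big[\|Qe\|^2\mid i\in\Omega\big]\ge1/2$.
\end{claim}

\begin{proof}
We have $\|B_\Omega-A_\Omega\|\le3\rho\sqrt k=3\sqrt c$. By~\eqref{eq:gersh}, the singular values of $B_\Omega$ are at least $1/2$, and so $\|Pe\|\le2\|B_\Omega^Te\|\le2\|A_\Omega^Te\|+6\sqrt c$. Next, $|\ip{A_i}e|=|\ip{A_i-W_i}e|\le\rho$, and $\Pr[j\in\Omega\mid i\in\Omega]\le C^2q$ for $j\neq i$. Hence
\[\E\big[\|A_\Omega^Te\|^2\mid i\in\Omega\big]\le\rho^2+C^2q\|A\|^2=O(c).\]
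It follows that $\E[\|Pe\|^2\mid i\in\Omega]=O(c)\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
Consider one step, and let $e_i'$ be the error after it. If $i\notin\Omega$ then $e_i'=e_i$. If $i\in\Omega$ then $\|e_i'\|\le\|e_i-\gamma s_ir\|$, because $K_i$ is convex and contains $A_i^*$. We expand the square using~\eqref{eq:residual}. Given $B$ and $\Omega$, the variables $X_j^*$ and $\eta$ are independent with mean zero, and $s_iX_i^*\ge1/2$. So for $i\in\Omega$,
\[
\E\big[\|e_i'\|^2\mid B,\Omega\big]\le\|e_i\|^2-\gamma\|Qe_i\|^2+\gamma^2\Big(C^2\sum_{j\in\Omega}\|e_j\|^2+\sigma^2\Big).
\]
Let $\Phi=\max_j\E\|e_j\|^2$, where the expectation is over the earlier steps. The new support is independent of $B$. Using Claim~\ref{claim:proj} and $\gamma C^2k\le1/4$, we obtain
\[
\E\big[\|e_i'\|^2\mid i\in\Omega\big]\le(1-\gamma/2)\Phi+\gamma^2(C^2k\Phi+\sigma^2)\le4\gamma\sigma^2+(1-\gamma/4)(\Phi-4\gamma\sigma^2).
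\]
Since $\Pr[i\in\Omega]\ge q/C$, each step multiplies $\max(\Phi-4\gamma\sigma^2,0)$ by at most $1-\gamma q/(4C)$. Initially $\Phi\le4\rho^2\le4c$. So after $T$ steps,
\[\Phi\le4c\epsilon^2+4\gamma\sigma^2\le8c\epsilon^2 .\]

Both $B_i$ and $A_i^*$ have norm at least one, so normalizing them is projection onto the unit ball, and does not increase their distance. By Markov's inequality, a run estimates $A_i$ to within $\epsilon/3$ with probability at least $1-72c\ge3/4$. By Hoeffding's inequality, with high probability more than half of the runs do so, for every $i$. Each of these accurate estimates qualifies in Step~6. Any estimate that qualifies is within $2\epsilon/3$ of an accurate one, and so within $\epsilon$ of $A_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the three algorithms in order, and apply Theorems~\ref{thm:pairs}, \ref{thm:average} and~\ref{thm:refine}. The number of samples is
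\[O(N+TL)=O\Big(mL(k+\sigma^2)+mL\Big(1+\frac{\sigma^2}{k\epsilon^2}\Big)\log\frac1\epsilon\Big),\]
which is within the stated bound. The first stage takes time $\widetilde O(Nmkn)$. The other two take time $O(mn+k^2n)=O(mn)$ per sample, and $O(mnL^2)$ for the final selection.
\end{proof}

\section{Limits on the Noise}\label{sec:noise}

This section is not part of the proof of Theorem~\ref{thm:main}. It explains why we depart from the condition $\sigma=o(\sqrt n)$ printed in~\cite{AGM}. As before, $\tau$ is the standard deviation of one coordinate of the noise.

Split the indices into $k$ blocks of size $m/k$. Independently in each block, let $X$ have one entry $\pm1$, with uniformly random position and sign. This distribution has bounded moments of every order in the sense of~\cite{AGM}.

\begin{lemma}\label{lem:lower}
Let $A$ and $A'$ differ in one column. For this distribution, any test that names the right dictionary with probability at least $3/4$ in both cases needs at least $\frac12(m/k)^2\tau^4e^{-3/(2\tau^2)}$ samples.
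\end{lemma}

\begin{proof}
Call the two differing columns $a$ and $a'$. The other blocks add an independent vector with the same law in both cases, so we may delete them. Relative to $N(0,\tau^2I)$, the vector $\pm a+\eta$ has density
\[h_a(y)=e^{-1/(2\tau^2)}\cosh(\ip ay/\tau^2)\ge e^{-1/(2\tau^2)},\]
and under that Gaussian $\E[h_ah_{a'}]=\cosh(\ip a{a'}/\tau^2)$ for any unit vectors $a,a'$. The two sample densities are averages of such functions, and they differ by $q(h_a-h_{a'})$. So their chi-squared divergence is at most
\[q^2e^{1/(2\tau^2)}\cdot2\big(\cosh(\tau^{-2})-1\big)\le q^2\tau^{-4}e^{3/(2\tau^2)}.\]
This bounds the Kullback--Leibler divergence per sample. By Pinsker's inequality, the test needs total divergence at least $1/2$.
\end{proof}

Take $k=\lceil\log n\rceil$, $m=kn^2$ and $\epsilon=1/4$. Choose the $m+1$ columns involved at random, so that $\mu=O(\sqrt{\log n})$. Then no output is column-wise $\epsilon$-close to both $A$ and $A'$, and a learning algorithm gives a test.
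\begin{itemize}\itemsep 0pt
\item Suppose $\sigma$ in~\cite{AGM} means $\tau$, and take $\tau=n^{1/4}$. Then order $n^5$ samples are necessary, but $p_1\sigma^2/\epsilon^2=\widetilde O(n^{4.5})$.
\item Suppose it means $\tau\sqrt n$, as it does here, and take $\tau=(\log n)^{-1/4}$. Then $n^{4-o(1)}$ samples are necessary, but $p_2\sigma^2/\epsilon^2=\widetilde O(n^3)$ for $\ell=2$.
\end{itemize}
So under either reading the printed clause has a case that no algorithm can achieve.

For the second reading with $\ell\ge3$, we neither prove nor refute the sample bound beyond our range of $\sigma$. The argument of~\cite{AGM} does not reach beyond that range either. Given $Y$ and $X'$, the product $\ip Y{Y'}$ is Gaussian with standard deviation $\tau\|Y\|$, which is at least $\sigma^2/(2\sqrt n)$ with probability $1-o(1)$. If $\sigma/(n/\log n)^{1/4}\to\infty$, samples with disjoint supports are therefore adjacent with probability at least $n^{-o(1)}$, while that argument requires a graph with no false edges. If $\sigma/n^{1/4}\to\infty$, two samples are adjacent with probability $1-o(1)$ whatever their supports.

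\section{Discussion}

When $k$ is close to $\sqrt m$, most common neighbors of two samples do not use the column that the two share. This is what makes the clusters hard to find. Lemma~\ref{lem:sandwich} shows that the unwanted neighbors need not be identified, because together they contribute at most $\theta\Sigma$ to the second moment.

The argument uses incoherence to build the connection graph, and it does not extend as it stands to dictionaries that only have the restricted isometry property. The graph is also the reason for the noise threshold near $n^{1/4}$. It would be interesting to know how many samples a polynomial time algorithm needs above that threshold.

\end{document}
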